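\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\title{A Switching for Two-Distance Sets With Superlinear Borsuk Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We construct two-distance sets in $\bbR^d$ from conics over finite fields of even order, together with a switching
  that preserves the dimension and the two distances.
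  We show that, after a suitable switching, every partition into parts of smaller diameter has at least
  $c\, d^{5/4}/(\log d)^{20}$ parts.
  Hence the Borsuk number of two-distance sets is not linear in the dimension.
  To our knowledge all previous lower bounds were linear.
\end{abstract}

\section{Introduction}

In the last decades many counterexamples have been found to Borsuk's assertion \cite{Borsuk} that a bounded set in $\bbR^d$
splits into $d+1$ parts of smaller diameter. The first are due to Kahn and Kalai \cite{KK}, whose sets need $1.2^{\sqrt d}$ parts,
and a recent preprint gives one in dimension $9$ \cite{OpenAI}. These sets have many distances.
Larman asked in the 1970s what happens for sets with only two distances, see \cite{Bondarenko,Kalai}.
Let $b_2(d)$ be the least number of parts that suffices for every two-distance set in $\bbR^d$.
Bondarenko \cite{Bondarenko} used two sporadic strongly regular graphs to show $b_2(65) \geq 84$ and $b_2(782) \geq 1377$,
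and Jenrich and Brouwer \cite{JB} lowered the first dimension to $64$.
By combining copies of his examples, Bondarenko obtained $b_2(d) \geq (1377/783 - o(1))\,d$.
In the other direction, $b_2(d) \leq \binom{d+2}{2}$, as no two-distance set has more points than that \cite{Blokhuis}.
As far as we know, it has remained open whether $b_2(d) = O(d)$. We answer this in the negative:
there is a constant $c>0$ such that
\begin{align*}
  b_2(d) \geq c\, \frac{d^{5/4}}{(\log d)^{20}}
\end{align*}
for all large $d$ (Corollary \ref{cor:borsuk}). Our sets lie on a sphere and span equiangular lines.
We do not determine the order of $b_2(d)$, and we gain nothing in small dimensions.

The idea comes from Ihringer's switching for polar spaces \cite{Ihringer}, which in turn builds on work of Jungnickel and Tonchev \cite{JT}.
He permutes the hyperplanes within each parallel class of an affine subgeometry, independently for each subgeometry and each class,
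and the parameters of the graph survive. We do the same to a Gram matrix. Its rank survives, and a random choice of the permutations
destroys all large subsets of smaller diameter.

Several other ingredients are known. Gluing Hadamard matrices along a design goes back to Goethals and Seidel \cite{GS}
and gives the Steiner frames of Fickus, Mixon and Tremain \cite{FMT}; see \cite{FM} for a tensor product variant.
The same freedom of permuting parallel hyperplanes occurs in the graphs of Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF},
and Cameron and Stark \cite{CS} made random choices there. Vectors defined by quadratic forms come from Kerdock and Delsarte--Goethals codes \cite{CCKS,DG},
and de Caen \cite{deCaen} turned such vectors into equiangular lines by adding coordinates.
Our contribution is to replace the lines of the design by a system of conics which has small rank but no dense part.
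Without this the switching has too little effect (Remark \ref{rem:steiner}).

Section \ref{sec:prelim} collects what we need about two-distance sets, Hadamard matrices and conics.
Section \ref{sec:switching} contains the construction and the switching.
In Section \ref{sec:small} we bound the subsets of smaller diameter and deduce the main result.
Section \ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $I$ for an identity matrix and $\one$ for an all-ones column vector. Logarithms are to base $2$.

\subsection{Two-Distance Sets}

Let $K$ be a real symmetric matrix, indexed by a finite set $X$, whose off-diagonal entries are $\pm1$.
We call $Y \subseteq X$ \textit{positive} if $K(y,y') = 1$ for all distinct $y, y' \in Y$.

\begin{lemma}\label{lem:gram}
  Suppose that $K$ is positive semidefinite of rank at most $d$, that its diagonal is a constant $\kappa>1$, and that $|X| > d+1$.
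  If every positive set has at most $\omega$ elements, then $b_2(d) \geq |X|/\omega$.
\end{lemma}
\begin{proof}
  The matrix $K$ is the Gram matrix of vectors on a sphere in $\bbR^d$. Their squared distances are $2\kappa-2$ and $2\kappa+2$,
  so the vectors are distinct. Both values occur, as a regular simplex in $\bbR^d$ has at most $d+1$ vertices.
  Hence the subsets of smaller diameter are exactly the positive sets.
\end{proof}

\subsection{Hadamard Matrices}

We use two published results. By Paley \cite{Paley}, there is a Hadamard matrix of order $2(p+1)$ for every odd prime $p$.
By Matom\"aki, Maynard and Shao \cite{MMS}, for each $\theta > 11/20$, every sufficiently large odd integer $n$ is a sum of three primes
$p_1,p_2,p_3$ with $|p_i - n/3| \leq n^\theta$.

\begin{lemma}\label{lem:H}
  Let $J$ be a sufficiently large multiple of $4$ and let $M \leq J/4$ be a positive integer.
  There is an $M \times (J+1)$ matrix $H$ with entries $\pm1$ in which any two distinct rows have inner product $-3$.
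\end{lemma}
\begin{proof}
  The number $n = J/2-1$ is odd. Write $n = p_1+p_2+p_3$ with odd primes $p_i > n/4$.
  For each $i$ take a Hadamard matrix of order $2(p_i+1) > J/4$. Change the signs of rows to make its first column $\one$,
  delete this column, and keep $M$ rows. Now distinct rows have inner product $-1$.
  Place the three matrices side by side. Together they have $2n+3 = J+1$ columns.
\end{proof}

\subsection{Conics in Even Characteristic}\label{sec:conics}

Let $r$ be a power of $2$ and put $\psi(x) = (-1)^{\operatorname{Tr}(x)}$, where $\operatorname{Tr}$ is the trace from $\bbF_r$ to $\bbF_2$.
Each $x \in \bbF_r$ has a unique square root, and $\psi(\sqrt{x}) = \psi(x)$. For $a, b \in \bbF_r^3$ put
\begin{align*}
  f_a(x) &= a_1x_2x_3 + a_2x_1x_3 + a_3x_1x_2, &
  \nu(a) &= a_1a_2a_3, &
  S(a,b) &= \sum_{x \in \bbF_r^3} \psi(f_a(x) + b \cdot x).
\end{align*}
Clearly $S(0,0) = r^3$, and $S(0,b) = 0$ for $b \neq 0$. The next lemma is a standard evaluation, which we include for completeness.

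\begin{lemma}\label{lem:gauss}
  Let $a \neq 0$. If $b \cdot a = \sqrt{\nu(a)}$, then $S(a,b) = \pm r^2$. Otherwise $S(a,b) = 0$.
\end{lemma}
\begin{proof}
  We have $f_a(x+y) + f_a(x) + f_a(y) = x \cdot (a \times y)$, where
  \begin{align*}
    a \times y = (a_2y_3 + a_3y_2,\ a_1y_3 + a_3y_1,\ a_1y_2+a_2y_1).
  \end{align*}
  This vector is zero exactly when $y = ca$ for some $c \in \bbF_r$. Also $f_a(ca) = 3c^2\nu(a) = c^2\nu(a)$. Therefore
  \begin{align*}
    S(a,b)^2 = \sum_y \psi(f_a(y) + b \cdot y) \sum_x \psi(x \cdot (a \times y))
    = r^3 \sum_{c \in \bbF_r} \psi\Big(c\,\big(\sqrt{\nu(a)} + b \cdot a\big)\Big).
  \end{align*}
  The last sum is $r$ if $b \cdot a = \sqrt{\nu(a)}$, and $0$ otherwise.
\end{proof}

Let $U_r = \bbF_r \times \bbF_r^3$. We call the $r$ sets $\{\tau\} \times \bbF_r^3$ the \textit{layers} of $U_r$.
For $u = (\tau,\lambda) \in U_r$ and $z \in \bbF_r$ put
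\begin{align*}
  \gamma(u) = (\tau, \tau^6, \tau^{36}), \qquad \ell_z(u) = \lambda + (z\tau,0,0).
\end{align*}
Let $w_{z,u}$ be the real vector with the $r^3$ coordinates
\begin{align*}
  w_{z,u}(x) = r^{-1}\, \psi\big(f_{\gamma(u)}(x) + \ell_z(u) \cdot x\big), \qquad x \in \bbF_r^3.
\end{align*}
Let $W_z$ be the Gram matrix of the vectors $w_{z,u}$, $u \in U_r$. It is positive semidefinite, of order $r^4$ and of rank at most $r^3$.

\begin{lemma}\label{lem:W}
  Let $u, u' \in U_r$ be distinct.
  \begin{enumerate}[i.]
    \item $W_z(u,u) = r$ for all $z$.
    \item If $u$ and $u'$ are in the same layer, then $W_z(u,u') = 0$ for all $z$.
    \item If $u$ and $u'$ are in different layers, then exactly one $z \in \bbF_r$ satisfies
    \begin{align}\label{eq:colour}
      \big(\ell_z(u) + \ell_z(u')\big) \cdot \big(\gamma(u) + \gamma(u')\big) = \sqrt{\nu\big(\gamma(u)+\gamma(u')\big)}.
    \end{align}
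    For this $z$ we have $W_z(u,u') = \pm1$, and for all others $W_z(u,u') = 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  As $f_a$ is linear in $a$, we have $W_z(u,u') = r^{-2} S\big(\gamma(u)+\gamma(u'),\ \ell_z(u)+\ell_z(u')\big)$, also when $u=u'$.
  The values of $S(0,b)$ give i and ii. If $u = (\tau,\lambda)$ and $u' = (\tau',\lambda')$ with $\tau \neq \tau'$,
  then \eqref{eq:colour} is a linear equation in $z$ with leading coefficient $(\tau+\tau')^2 \neq 0$.
  Now Lemma \ref{lem:gauss} gives iii.
\end{proof}

We call the solution $z$ of \eqref{eq:colour} the \textit{colour} of the pair $\{u,u'\}$.

\section{Gram Matrix Switching}\label{sec:switching}

The matrices $W_z$ put an entry $\pm1$ on each pair from different layers. They miss the pairs inside a layer,
so we repeat the construction inside each layer, with a smaller field. After five rounds the remaining pieces are small enough to be made into simplices.
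We then replace each element by $M$ copies, with signs taken from the matrix $H$ of Lemma \ref{lem:H}.
This multiplies the number of points by $M$, while the dimension stays of the same order.

\begin{construction}\label{constr:main}
Let $m$ be a sufficiently large integer and put
\begin{align*}
  q = q_1 = 2^{256m}, \quad q_2 = 2^{192m}, \quad q_3 = 2^{144m}, \quad q_4 = 2^{108m}, \quad q_5 = 2^{81m}.
\end{align*}
Then $q_i^3 = q_{i+1}^4$ for $i \leq 4$, and $q_5^3 < q$.

Let $V$ be a set with $q^4$ elements. We define partitions $\Pi_0, \ldots, \Pi_5$ of $V$, starting with $\Pi_0 = \{V\}$.
For $i = 1,\ldots,5$, each part of $\Pi_{i-1}$ has $q_i^4$ elements. We identify it with $U_{q_i}$,
and we let $\Pi_i$ consist of the layers of all these parts. The parts of $\Pi_5$ are called \textit{cells}. They have $q_5^3$ elements.
Let $E$ be the $V \times V$ matrix with $E(u,u') = 1$ if $u$ and $u'$ lie in the same cell, and $E(u,u')=0$ otherwise.

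An \textit{index} is a pair $\beta = (i,z)$ with $1 \leq i \leq 5$ and $z \in \bbF_{q_i}$. Its \textit{level} is $i$ and its \textit{weight} is $q_i$.
Let $G_\beta$ be the block diagonal $V \times V$ matrix which has the block $W_z$ on every part of $\Pi_{i-1}$. Put
\begin{align*}
  J = \frac{q_1^2+q_2^2+q_3^2}{q} = 2^{256m} + 2^{128m} + 2^{32m}, \qquad \delta = q - q_4^2 - q_5^2 > 0.
\end{align*}
We distribute the indices over $J+1$ classes as follows:
\begin{enumerate}[i.]
  \item For $i \leq 3$ we split the $q_i$ indices of level $i$ into $q_i^2/q$ classes of size $q/q_i$.
  This gives the classes $1,\ldots,J$, each of total weight $q$.
  \item Class $J+1$ consists of all indices of levels $4$ and $5$. Its total weight is $q-\delta$.
\end{enumerate}
We write $c(\beta)$ for the class of $\beta$. Let $M = q/4$, let $H$ be an $M \times (J+1)$ matrix as in Lemma \ref{lem:H},
and let $h_1,\ldots,h_{J+1}$ be its columns.

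A \textit{switching} $\sigma$ is a choice of a sign $\sigma_\beta(u) = \pm1$ for each index $\beta$ and each $u \in V$.
Let $D_\beta$ be the diagonal matrix with entries $\sigma_\beta(u)$. On the set $X = V \times \{1,\ldots,M\}$ we define
\begin{align*}
  K_\sigma = \sum_\beta (D_\beta G_\beta D_\beta) \otimes h_{c(\beta)}h_{c(\beta)}^\T
  \;+\; \delta I \otimes h_{J+1}h_{J+1}^\T \;+\; (3qI - E) \otimes \one\one^\T.
\end{align*}
We say that $(u,x) \in X$ \textit{lies over} $u$.
\end{construction}

\begin{rem}
  The non-constant columns of a Sylvester Hadamard matrix are the parallel classes of hyperplanes of a binary affine space,
  and negating a column exchanges the two hyperplanes of its class.
  Over $\bbF_2$, the permutations in \cite[Construction 3.1]{Ihringer} consist of such exchanges.
  Here the $M$ points over $u$ take the role of the affine subgeometry, and $\sigma_\beta(u)$ decides whether
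  the two sides of the column $h_{c(\beta)}$ are exchanged when $G_\beta$ is attached to them.
\end{rem}

\begin{theorem}\label{thm:construction}
  For every switching $\sigma$, the matrix $K_\sigma$ has order $q^5/4$ and is positive semidefinite of rank at most $7q^4$.
  Its diagonal entries are $q(J+4)-1$, and its other entries are $\pm1$.
\end{theorem}

We split the proof into three lemmas.

\begin{lemma}\label{lem:rank}
  The matrix $K_\sigma$ is positive semidefinite of rank at most $7q^4$.
\end{lemma}
\begin{proof}
  The matrices $D_\beta G_\beta D_\beta$ and $\delta I$ are positive semidefinite.
  So is $3qI-E$, because the largest eigenvalue of $E$ is $q_5^3 < q$.
  Each summand of $K_\sigma$ is the tensor product of one of these with a positive semidefinite matrix of rank $1$.

  If $\beta$ has level $i$, then $G_\beta$ has $q^4/q_i^4$ blocks, each of rank at most $q_i^3$, so its rank is at most $q^4/q_i$.
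  There are $q_i$ such indices. Hence each of the five levels contributes at most $q^4$ to the rank.
  So does each of the last two summands.
\end{proof}

\begin{lemma}\label{lem:same}
  Let $u \in V$. The entry of $K_\sigma$ at $(u,x)$, $(u,x')$ is $q(J+4)-1$ if $x = x'$, and $-1$ otherwise.
\end{lemma}
\begin{proof}
  By Lemma \ref{lem:W}, the diagonal entries of $D_\beta G_\beta D_\beta$ equal the weight of $\beta$.
  The term with $\delta$ raises the weight of class $J+1$ to $q$. Thus the entry is
  \begin{align*}
    q \sum_{j=1}^{J+1} H_{xj}H_{x'j} + 3q - 1.
  \end{align*}
  The sum is $J+1$ if $x=x'$, and $-3$ otherwise.
\end{proof}

\begin{lemma}\label{lem:different}
  Let $u, u' \in V$ be distinct. If they lie in the same cell, then the entry of $K_\sigma$ at $(u,x)$, $(u',x')$ is $-1$.
  Otherwise let $i$ be minimal such that $u$ and $u'$ lie in different parts of $\Pi_i$, let $z$ be the colour of $\{u,u'\}$
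  in their common part of $\Pi_{i-1}$, and put $\beta = (i,z)$. Then $G_\beta(u,u') = \pm1$, and the entry is
  \begin{align}\label{eq:entry}
    \sigma_\beta(u)\,\sigma_\beta(u')\, G_\beta(u,u')\, H_{x,c(\beta)}\, H_{x',c(\beta)}.
  \end{align}
\end{lemma}
\begin{proof}
  If $u$ and $u'$ lie in the same part of $\Pi_j$, then all matrices of level $j$ vanish at $(u,u')$ by Lemma \ref{lem:W}.ii.
  In the first case this holds for all $j$, and only $-E$ contributes.
  In the second case it holds for all $j<i$. The matrices of level $j>i$ vanish at $(u,u')$ since they are block diagonal,
  and so do $I$ and $E$. By Lemma \ref{lem:W}.iii, the only index of level $i$ that contributes is $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
  We have $|X| = q^4M = q^5/4$, and Lemma \ref{lem:rank} gives semidefiniteness and the rank.
  The table covers all entries of $K_\sigma$.
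  \begin{center}
  \begin{tabular}{lll}
    \toprule
    position of $(u,x)$ and $(u',x')$ & entry & \\ \midrule
    $u = u'$, $x = x'$ & $q(J+4)-1$ & Lemma \ref{lem:same}\\
    $u = u'$, $x \neq x'$ & $-1$ & Lemma \ref{lem:same}\\
    $u \neq u'$, same cell & $-1$ & Lemma \ref{lem:different}\\
    different cells & $\pm1$ & Lemma \ref{lem:different}\\ \bottomrule
  \end{tabular}
  \end{center}
\end{proof}

\section{Subsets of Smaller Diameter}\label{sec:small}

It remains to find a switching without large positive sets. Each colour that occurs at a vertex of a set brings in a new sign,
so we want every large set to carry many colours. For this we return to the notation of Section \ref{sec:conics}.
We call a subset of $U_r$ a \textit{partial transversal} if it has at most one element in each layer.

\begin{lemma}\label{lem:curve}
  Let $P \in \bbF_r[X_1,X_2,X_3]$ be a nonzero polynomial of degree at most $e$, where $e \leq 5$.
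  Then $P(\gamma(u)) = 0$ holds for at most $36e$ elements $u$ of a partial transversal.
\end{lemma}
\begin{proof}
  The substitution $(X_1,X_2,X_3) = (\tau,\tau^6,\tau^{36})$ sends different monomials of degree at most $5$ to different powers of $\tau$.
  So $P(\tau,\tau^6,\tau^{36})$ is a nonzero polynomial in $\tau$ of degree at most $36e$.
\end{proof}

\begin{lemma}\label{lem:common}
  Let $T$ be a partial transversal and let $z \in \bbF_r$. Let $u_1,\ldots,u_4 \in T$ be such that $\gamma(u_1),\ldots,\gamma(u_4)$ are affinely independent.
  Then at most $180$ elements of $T$ are joined in colour $z$ to all of $u_1,\ldots,u_4$.
\end{lemma}
\begin{proof}
  Put $a_j = \gamma(u_j)$ and $b_j = \ell_z(u_j)$, and write $\mathbf{X} = (X_1,X_2,X_3)$.
  Let $g_1,\ldots,g_4$ be the barycentric coordinates with respect to $a_1,\ldots,a_4$.
  These are polynomials of degree $1$ with
  \begin{align*}
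    \sum_j g_j(\mathbf{X}) = 1, \qquad \sum_j g_j(\mathbf{X})\,(\mathbf{X} + a_j) = 0.
  \end{align*}
  Suppose that $u$ is joined to all $u_j$ in colour $z$, and put $a = \gamma(u)$ and $b = \ell_z(u)$. By \eqref{eq:colour},
  \begin{align*}
    (b + b_j) \cdot (a + a_j) = \sqrt{\nu(a+a_j)} \qquad (j = 1,\ldots,4).
  \end{align*}
  Multiply the $j$-th equation by $g_j(a)$ and add the four equations. The terms containing $b$ cancel.
  After squaring we obtain $P(a) = 0$, where  \begin{align*}
    P(\mathbf{X}) = \sum_j g_j(\mathbf{X})^2\, \nu(\mathbf{X}+a_j) + \Big( \sum_j g_j(\mathbf{X})\; b_j \cdot (\mathbf{X}+a_j) \Big)^2.
  \end{align*}
  This polynomial has degree at most $5$ and does not depend on $u$.

  In characteristic $2$, all exponents in the square of a polynomial are even. The only monomial of $\nu(\mathbf{X}+a_j)$ with three odd exponents
  is $X_1X_2X_3$, and its coefficient is $1$. Hence the terms of $P$ with three odd exponents add up to
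  \begin{align*}
    X_1X_2X_3 \sum_j g_j(\mathbf{X})^2 = X_1X_2X_3 \Big(\sum_j g_j(\mathbf{X})\Big)^2 = X_1X_2X_3.
  \end{align*}
  So $P \neq 0$, and Lemma \ref{lem:curve} applies.
\end{proof}

The next step is the double count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lemma}\label{lem:sparse}
  A partial transversal with $n$ elements contains at most $20n^{7/4}$ pairs of any given colour.
\end{lemma}
\begin{proof}
  Let $\deg(u)$ be the degree of $u$ in the graph formed by these pairs, and put $k_u = \max\{\deg(u)-36,\,0\}$.
  By Lemma \ref{lem:curve}, an affine plane contains $\gamma(v)$ for at most $36$ vertices $v$.
  Any three points lie in a plane. So, choosing one neighbour at a time, we find at least $k_u^4$ ordered quadruples of neighbours of $u$
  whose images under $\gamma$ are affinely independent. Lemma \ref{lem:common} gives $\sum_u k_u^4 \leq 180n^4$.
  By H\"older's inequality,
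  \begin{align*}
    \sum_u \deg(u) \leq 36n + \sum_u k_u \leq 36n + n^{3/4}(180n^4)^{1/4} \leq 40 n^{7/4}. &\qedhere
  \end{align*}
\end{proof}

Now we go back to Construction \ref{constr:main} and choose all signs $\sigma_\beta(u)$ independently and uniformly at random.
We call $Y \subseteq X$ \textit{scattered} if, for some $i$, its elements lie over one part of $\Pi_{i-1}$
and over pairwise different parts of $\Pi_i$.

\begin{lemma}\label{lem:prob}
  A scattered set $Y$ of size $t \geq 2$ is positive with probability at most $2^{-t^{5/4}/160}$.
\end{lemma}
\begin{proof}
  The elements of $Y$ lie over a partial transversal $T$ of size $t$ in a copy of $U_{q_i}$.
  For $z \in \bbF_{q_i}$ let $\Gamma_z$ be the graph formed by the pairs of colour $z$ in $T$, without isolated vertices,
  and let $n_z$ be its number of vertices. By Lemma \ref{lem:sparse},
  \begin{align*}
    \frac{t^2}{4} \leq \binom{t}{2} \leq \sum_z 20 n_z^{7/4} \leq 20\, t^{3/4} \sum_z n_z.
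  \end{align*}
  Choose a spanning tree in each component of each $\Gamma_z$. The trees of colour $z$ have at least $n_z/2$ edges,
  so we have chosen at least $t^{5/4}/160$ edges in total.

  If $Y$ is positive, then \eqref{eq:entry} prescribes the value of $\sigma_{(i,z)}(u)\,\sigma_{(i,z)}(u')$
  for each chosen edge $\{u,u'\}$ of colour $z$. For the edges of a forest these products are independent and uniform,
  and different colours involve different signs. The bound follows.
\end{proof}

\begin{theorem}\label{thm:small}
  There is a switching $\sigma$ for which every positive set of $K_\sigma$ has at most $(801 \log q)^{20}$ elements.
\end{theorem}
\begin{proof}
  Put $t = (801 \log q)^4$, which is an integer. The set $X$ has at most $q^{5t}$ subsets of size $t$.
  By Lemma \ref{lem:prob}, the probability that some scattered set of size $t$ is positive is at most
  \begin{align*}
    q^{5t}\, 2^{-t^{5/4}/160} = q^{5t - 801t/160} < 1.
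  \end{align*}
  Fix $\sigma$ such that no scattered set of size $t$ is positive, and let $Y$ be a positive set.
  For each $i$ and each part of $\Pi_{i-1}$, fewer than $t$ of its layers have an element of $Y$ over them,
  as otherwise $Y$ would contain a scattered set of size $t$. Hence $Y$ lies over at most $t^5$ cells.
  By Lemmas \ref{lem:same} and \ref{lem:different}, $Y$ has at most one element over each cell.
\end{proof}

\begin{cor}\label{cor:borsuk}
  There is a constant $c>0$ such that $b_2(d) \geq c\, d^{5/4}/(\log d)^{20}$ for all sufficiently large $d$.
  The bound is attained by sets of unit vectors whose inner products are $\pm\alpha$ for some $\alpha$.
\end{cor}
\begin{proof}
  Take the largest $m$ with $7q^4 \leq d$. Then $d < 7 \cdot 2^{1024} q^4$, so $q^5/4 > d+1$ when $d$ is large.
  By Theorem \ref{thm:construction}, Theorem \ref{thm:small} and Lemma \ref{lem:gram},
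  \begin{align*}
    b_2(d) \geq \frac{q^5}{4\,(801 \log q)^{20}}.
  \end{align*}
  As $q^5$ is of order $d^{5/4}$ and $q \leq d$, this is the claimed bound. After scaling, $\alpha = 1/(q(J+4)-1)$.
\end{proof}

The result can also be read as a statement about graph spectra.

\begin{cor}\label{cor:graph}
  For infinitely many $n$ there is a graph on $n$ vertices with clique number $O((\log n)^{20})$
  whose smallest eigenvalue has multiplicity $n - O(n^{4/5})$.
\end{cor}
\begin{proof}
  Take $\sigma$ from Theorem \ref{thm:small} and join two elements of $X$ if their entry in $K_\sigma$ is $1$.
  The cliques are the positive sets, and $n = q^5/4$. The adjacency matrix $A$ satisfies $2A + q(J+4)I = K_\sigma + \one\one^\T$.
  The right-hand side is positive semidefinite of rank at most $7q^4+1$.
\end{proof}

\begin{rem}\label{rem:steiner}
  Suppose that the matrices $G_\beta$ are replaced by all-ones blocks on the lines of a $2$-$(v,k,1)$ design, as in \cite{FMT,GS}.
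  Then the number of vectors is about $k$ times the dimension. But each line carries positive sets of size $k$, whatever the switching,
  so Lemma \ref{lem:gram} gives only a linear bound. The order of $W_z$ is at least $r$ times its rank,
  just as for an all-ones block of order $r$. The difference is Lemma \ref{lem:sparse}.
\end{rem}

\section{Open Problems}\label{sec:open}

The order of $b_2(d)$ now lies between $d^{5/4-o(1)}$ and $d^2$. There are equiangular sets of quadratic size \cite{deCaen},
but those in \cite{deCaen} split into $O(d)$ parts of smaller diameter.

\begin{question}
  Is $b_2(d) \leq d^{2-\varepsilon}$ for some $\varepsilon>0$ and all large $d$?
\end{question}

We used quadratic forms in three variables, with the quadratic part restricted to a curve.
More variables allow larger families with a single nonzero angle \cite{DG}, but we do not have an analogue of Lemma \ref{lem:common} for them.

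\begin{question}
  Do quadratic forms in more variables give an exponent larger than $5/4$?
\end{question}

Bondarenko's examples come from strongly regular graphs. We have imposed no such regularity on the graphs in Corollary \ref{cor:graph}.

\begin{question}
  Are there strongly regular graphs on $v$ vertices, with clique number $\omega$ and second largest eigenvalue of multiplicity $f$,
  for which $v/(f\omega)$ is arbitrarily large?
\end{question}

Our constant $c$ is tiny, and the switching in Theorem \ref{thm:small} is found at random.

\begin{question}
  Can one give an explicit switching with small positive sets? What is the least $d$ with $b_2(d) > 2d$?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{Blokhuis} A. Blokhuis. A new upper bound for the cardinality of 2-distance sets in Euclidean space. \emph{Ann. Discrete Math.} 20 (1984), 65--66.

\bibitem{Bondarenko} A. Bondarenko. On Borsuk's conjecture for two-distance sets. \emph{Discrete Comput. Geom.} 51 (2014), 509--515.

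\bibitem{Borsuk} K. Borsuk. Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. \emph{Fund. Math.} 20 (1933), 177--190.

\bibitem{deCaen} D. de Caen. Large equiangular sets of lines in Euclidean space. \emph{Electron. J. Combin.} 7 (2000), R55.

\bibitem{CCKS} A. R. Calderbank, P. J. Cameron, W. M. Kantor and J. J. Seidel. $\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets. \emph{Proc. London Math. Soc.} 75 (1997), 436--480.

\bibitem{CS} P. J. Cameron and D. Stark. A prolific construction of strongly regular graphs with the $n$-e.c. property. \emph{Electron. J. Combin.} 9 (2002), R31.

\bibitem{DG} P. Delsarte and J.-M. Goethals. Alternating bilinear forms over $GF(q)$. \emph{J. Combin. Theory Ser. A} 19 (1975), 26--50.

\bibitem{FM} M. Fickus and B. R. Mayo. Mutually unbiased equiangular tight frames. \emph{IEEE Trans. Inform. Theory} 67 (2021), 1656--1667.

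\bibitem{FMT} M. Fickus, D. G. Mixon and J. C. Tremain. Steiner equiangular tight frames. \emph{Linear Algebra Appl.} 436 (2012), 1014--1027.

\bibitem{FDF} D. G. Fon-Der-Flaass. New prolific constructions of strongly regular graphs. \emph{Adv. Geom.} 2 (2002), 301--306.

\bibitem{GS} J.-M. Goethals and J. J. Seidel. Strongly regular graphs derived from combinatorial designs. \emph{Canad. J. Math.} 22 (1970), 597--614.

\bibitem{Ihringer} F. Ihringer. A switching for all strongly regular collinearity graphs from polar spaces. \emph{J. Algebraic Combin.} 46 (2017), 263--274.

\bibitem{JB} T. Jenrich and A. E. Brouwer. A 64-dimensional counterexample to Borsuk's conjecture. \emph{Electron. J. Combin.} 21 (2014), P4.29.

\bibitem{JT} D. Jungnickel and V. D. Tonchev. The number of designs with geometric parameters grows exponentially. \emph{Des. Codes Cryptogr.} 55 (2010), 131--140.

\bibitem{KK} J. Kahn and G. Kalai. A counterexample to Borsuk's conjecture. \emph{Bull. Amer. Math. Soc.} 29 (1993), 60--62.

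\bibitem{Kalai} G. Kalai. Some old and new problems in combinatorial geometry I: around Borsuk's problem. In \emph{Surveys in Combinatorics 2015}, Cambridge University Press, 147--174.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of K. Zarankiewicz. \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{MMS} K. Matom\"aki, J. Maynard and X. Shao. Vinogradov's theorem with almost equal summands. \emph{Proc. London Math. Soc.} 115 (2017), 323--347.

\bibitem{OpenAI} OpenAI. A nine-dimensional counterexample to Borsuk's covering assertion. Preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Paley} R. E. A. C. Paley. On orthogonal matrices. \emph{J. Math. Phys.} 12 (1933), 311--320.

\bibitem{Wallis} W. D. Wallis. Construction of strongly regular graphs using affine designs. \emph{Bull. Austral. Math. Soc.} 4 (1971), 41--49.

\end{thebibliography}

\end{document}
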